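\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Sharp angular regularity for the Schr\"odinger convergence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solutions of the Schr\"odinger equation with radial data in $H^{1/4}(\R^n)$
converge almost everywhere to their data, whereas general data need
$n/(2(n+1))$ derivatives. We show that all the missing derivatives can be taken
in the angular variables, one for one. In particular, the critical angular
regularity in $H^{1/4}$ is $(n-1)/(4(n+1))$, which is less than $1/4$ in every
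dimension. The main step is a power improvement of the Du--Zhang maximal
estimate for data whose spectrum lies near a linear subspace.
\end{abstract}

\maketitle

\section{Introduction}

Let
\[
e^{it\Delta}f(x)=\frac1{(2\pi)^n}\int_{\R^n}e^{i(x\cdot\xi-t|\xi|^2)}\,\widehat f(\xi)\,d\xi
\]
be the solution of $iu_t+\Delta u=0$ with datum $f$. We ask how much regularity
in the angular variables guarantees that
\begin{equation}\label{eq:conv}
\lim_{t\to0}e^{it\Delta}f(x)=f(x)\qquad\text{for almost every }x\in\R^n .
\end{equation}
For $n\ge2$ and $s,\sigma\ge0$, let $H^{s,\sigma}(\R^n)$ be the space with norm
\[
\|f\|_{H^{s,\sigma}}=\|(1-\Delta_{\Sph^{n-1}})^{\sigma/2}f\|_{H^s(\R^n)},
\]
where the spherical Laplacian acts on $x/|x|$. The quantity to be determined is
\[
\sigma_c(s)=\inf\{\sigma\ge0\ :\ \eqref{eq:conv}\text{ holds for all }f\in H^{s,\sigma}(\R^n)\}.
\]

The case $\sigma=0$ is Carleson's problem. On the line, $s\ge1/4$ is sufficient
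by Carleson \cite{Car} and necessary by Dahlberg and Kenig \cite{DK}. In higher
dimensions Sj\"olin \cite{Sj} and Vega \cite{Ve} proved that $s>1/2$ suffices,
and $1/4$ was expected to be the threshold until Bourgain \cite{B13} disproved
this. His later example \cite{B16}, together with the estimates of Du, Guth and
Li \cite{DGL} and of Du and Zhang \cite{DZ}, shows that the threshold is
\[
s_n=\frac{n}{2(n+1)} .
\]
Convergence at $s=s_n$ has recently been announced in \cite{OA}.

Symmetry changes the answer. Prestini \cite{Pr} proved \eqref{eq:conv} for
radial data in $H^{1/4}(\R^n)$. Gigante and Soria \cite{GS} showed that
$H^{1/4}$ controls the maximal function of the quadratic spherical means of any
solution. By the Sobolev embedding on the sphere, this gives
\begin{equation}\label{eq:old}
\sigma_c(1/4)\le\frac{n-1}2 .
\end{equation}
Cho, Lee and Shim \cite{CLS} proved convergence in $H^{1/4}$ with angular
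regularity for a class of dispersive equations, again with a number of angular
derivatives that grows linearly with $n$. To our knowledge, $\sigma_c(s)$ was
not known for any $n\ge2$ and $1/4\le s<s_n$.

We determine it in all cases. Say that \emph{convergence holds} in a space $H$
if, for every $f\in H$, the solution has a representative which is continuous in
$t$ and satisfies \eqref{eq:conv} for almost every $x$. Say that
\emph{convergence fails} if there are $f\in H$ and $t_j\to0^+$ such that
$\limsup_j|e^{it_j\Delta}f|=\infty$ on a set of positive measure.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $s,\sigma\ge0$.
\begin{itemize}
\item If $s\ge1/4$ and $s+\sigma>s_n$, then convergence holds in $H^{s,\sigma}(\R^n)$.
\item If $s<1/4$ or $s+\sigma<s_n$, then convergence fails in $H^{s,\sigma}(\R^n)$.
\end{itemize}
Thus $\sigma_c(s)=s_n-s$ for $1/4\le s\le s_n$, and in particular
\[
\sigma_c(1/4)=\frac{n-1}{4(n+1)} .
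\]
\end{thm}

The following table compares this value with \eqref{eq:old}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l c c c c}\hline
 & $n=2$ & $n=3$ & $n=4$ & $n\to\infty$\\ \hline\hline
Bound \eqref{eq:old} & $1/2$ & $1$ & $3/2$ & $\infty$\\
Theorem \ref{thm:main} & $1/12$ & $1/8$ & $3/20$ & $1/4$\\ \hline
\end{tabular}
\end{center}
\smallskip

We can also rotate only some of the variables. For $2\le k\le n$ write
$x=(y,w)\in\R^k\times\R^{n-k}$, and define $H^{s,\sigma}_k(\R^n)$ as above with
$\Delta_{\Sph^{k-1}}$ acting on $y/|y|$. Then $1/4=s_1$ is replaced by the
threshold of an intermediate dimension.

\begin{thm}\label{thm:partial}
Let $3\le k<n$, $m=n-k+1$ and $s,\sigma\ge0$. Convergence holds in
$H^{s,\sigma}_k(\R^n)$ if $s>s_m$ and $s+\sigma>s_n$. It fails if $s<s_m$ or
$s+\sigma<s_n$.
\end{thm}

We do not decide the line $s+\sigma=s_n$, nor the line $s=s_m$ when $m\ge2$.
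For $k=2<n$ we obtain only the negative half of Theorem \ref{thm:partial}.

The negative statements are simple adaptations of known examples. The positive
ones rest on the next estimate, where $\xi=(\xi',\xi'')\in\R^m\times\R^{n-m}$
and
\[
\mathcal Mf(x)=\sup_{t\in\R}|e^{it\Delta}f(x)| .
\]

\begin{thm}\label{thm:thin}
Let $1\le m\le n-2$ or $(m,n)=(1,2)$, and let $N,\Lambda\ge1$. If $\widehat f$
is supported in $\{N\le|\xi|\le2N,\ |\xi''|\le\Lambda\}$, then for every
$\eps>0$
\[
\|\mathcal Mf\|_{L^2(B(0,3))}\lesssim_\eps
N^{s_m+\eps}\,\min\big\{\Lambda^{s_n-s_m},\ 1+\Lambda N^{-1/2}\big\}\,\|f\|_2 .
\]
\end{thm}

For $\Lambda=2N$ this is the theorem of \cite{DGL,DZ}. To gain a power of
$\Lambda/N$, we sort the wave packets according to how much they meet the graph
of the maximizing time. Those that meet it often are treated with the Du--Zhang
estimate in dimension $m$, and the others with decoupling in dimension $m$. Both
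bounds produce the same weight, to which we apply the Du--Zhang estimate once
more, now in dimension $n$.

\subsection*{Outline of the paper}
\begin{itemize}
\item[] \emph{Section \ref{sec:counter}:} We prove the negative parts of Theorems \ref{thm:main} and \ref{thm:partial}.
\item[] \emph{Section \ref{sec:weights}:} We put the Du--Zhang estimate and decoupling in weighted form.
\item[] \emph{Section \ref{sec:thin}:} We combine them to prove Theorem \ref{thm:thin}.
\item[] \emph{Section \ref{sec:angular}:} We pass from thin spectra to angular regularity, including the endpoint $s=1/4$.
\end{itemize}

\subsection*{Notation}
\begin{itemize}
\item Points of space-time are $z=(x,t)$, with dual variables $(\xi,\eta)$. The
\emph{spectrum} of a function is the support of its Fourier transform.
\item Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on the
dimension and on the exponents, including $\eps$, but never on the scales. The
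constant $C$ in the description of a spectrum may grow from line to line.
\item \emph{Unit cubes} are the integer translates of $[0,1)^d$, and
$|\cdot|_\infty$ is the maximum norm.
\item Fix a Schwartz function $\chi\ge0$ on $\R^d$ with compact spectrum such
that $\chi\gtrsim1$ on $[-1,1]^d$ and $\sum_{j\in\Z^d}\chi(\cdot-2j)=1$. If
$\{B\}$ is an affine image of the tiling $\{2j+[-1,1]^d\}$, we write $\chi_B$
for the corresponding images of the translates of $\chi$. Hence
$\sum_B\chi_B=1$, and the spectrum of $\chi_B$ lies in a fixed dilate of the box
dual to $B$.
\end{itemize}

\section{Counterexamples}\label{sec:counter}

In this section $2\le k\le n$ and $m=n-k+1$.

\subsection{A datum at a single scale}
We use Bourgain's example \cite{B16} in the variant of Luc\`a and Rogers
\cite{LR}. Since we need to know where the datum is concentrated, we recall the
construction.

\begin{prop}\label{prop:single}
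Let $d\ge1$. For arbitrarily large $N$ there are $g\in\mathcal S(\R^d)$, a
finite set $\mathcal T\subset(0,2/N)$ and a set $E\subset[1,2]\times[0,1]^{d-1}$
with $|E|\gtrsim1$, such that $\widehat g$ is supported in
$\{\xi_1\simeq N,\ |\xi|\lesssim N\}$,
\begin{equation}\label{eq:gder}
\|\nabla\widehat g\|_2\lesssim\|\widehat g\|_2,\qquad
\|\partial_{\xi_1}\widehat g\|_1\lesssim N^{-1/2}\|\widehat g\|_1,
\end{equation}
and
\[
\max_{t\in\mathcal T}|e^{it\Delta}g(x)|\gtrsim\|\widehat g\|_1\simeq N^{s_d}\|g\|_2,\qquad x\in E .
\]
\end{prop}

\begin{proof}
Let $L$ be a large integer, $N=L^{2(d+1)}$, $D=N/L$ and $J=L^{d-1}$. Let
$\phi\ge0$ be a nonzero smooth function supported in $B(0,c)\subset\R^d$, with
$c$ small. For $v\in[0,1]^{d-1}$ to be chosen, put
\[
\widehat g(\xi_1,\zeta)=\sum_{a\in\{0,\dots,L-1\}^{d-1}}
\phi\Big(\frac{\xi_1-N}{N^{1/2}},\ \zeta-Da-Nv\Big).
\]
When $d=1$ the variables $\zeta,a,v$ are absent. The summands have disjoint
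supports, so \eqref{eq:gder} holds and
$\|\widehat g\|_1\simeq\|g\|_2^2\simeq N^{1/2}J=N^{2s_d}$.

Write $x=(x_1,w)$, $\xi_1=N+N^{1/2}b_1$ and $\zeta=Da+Nv+b$. Up to a function of
$(x,t)$, the phase $x\cdot\xi-t|\xi|^2$ equals
\[
\big[Da\cdot(w-2tNv)-tD^2|a|^2\big]
+\big[N^{1/2}b_1(x_1-2tN)-tNb_1^2+b\cdot(w-2tDa-2tNv)-t|b|^2\big].
\]
Let $\mathcal T$ consist of the times $t_j=2\pi j/D^2$ in $(0,2/N)$. Given
$x_1\in[1,2]$, let $j_0$ be the first index with $2t_{j_0}N\ge x_1$. For
$j_0\le j<j_0+J$ we have $t_j\in\mathcal T$ and $|x_1-2t_jN|\le4\pi N^{-1/2}$,
so the second bracket is $O(c)$ when $w\in[0,1]^{d-1}$. The first bracket is
within $O(c)$ of $2\pi\Z$ as soon as
\begin{equation}\label{eq:good}
\frac{Dw}{2\pi}\in2jLv+Q\pmod{\Z^{d-1}},\qquad Q=[0,c/L]^{d-1}.
\end{equation}
In that case $|e^{it_j\Delta}g(x)|\gtrsim\|\widehat g\|_1$. This finishes the
proof if $d=1$.

If $d\ge2$, let $h_v=\sum_{0\le j<J}\ind_{2jLv+Q}$ on the torus
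$\R^{d-1}/\Z^{d-1}$. Its integral is $J|Q|=c^{d-1}$, and
\[
\int_{[0,1]^{d-1}}\|h_v\|_2^2\,dv=J|Q|+J(J-1)|Q|^2\le2c^{d-1}.
\]
By Cauchy--Schwarz, for some $v$ the support of $h_v$ has measure at least
$c^{d-1}/2$. The union of the sets in \eqref{eq:good} over $j_0\le j<j_0+J$ is a
translate of this support. So for each $x_1\in[1,2]$ a fixed proportion of the
points $w\in[0,1]^{d-1}$ satisfy \eqref{eq:good} for one of these $j$.
\end{proof}

Take $d=n$. The rotation fields $x_i\partial_j-x_j\partial_i$ commute with the
Fourier transform, so \eqref{eq:gder} gives
$\|(1-\Delta_{\Sph^{k-1}})^{1/2}g\|_2\lesssim N\|g\|_2$. By interpolation,
$\|g\|_{H^{s,\sigma}_k}\lesssim N^{s+\sigma}\|g\|_2$ for $0\le\sigma\le1$, and
therefore
\begin{equation}\label{eq:ex1}
\max_{t\in\mathcal T}|e^{it\Delta}g|\gtrsim N^{s_n-s-\sigma}\,\|g\|_{H^{s,\sigma}_k}\qquad\text{on }E.
\end{equation}

\subsection{A datum invariant under rotations}
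Now take $d=m$, and define $f$ on $\R^n$ by
\[
\widehat f(\rho\vartheta,\zeta)=\rho^{-(k-1)/2}\,\widehat g(\rho,\zeta),
\qquad\rho>0,\quad\vartheta\in\Sph^{k-1},\quad\zeta\in\R^{n-k}.
\]
Then $\|f\|_{H^{s,\sigma}_k}\simeq N^s\|g\|_2$ for every $\sigma$. By the
asymptotics of the Fourier transform of the measure on $\Sph^{k-1}$, there are
constants $c_\pm\ne0$ such that, for $1\le|y|\le2$,
\[
|y|^{(k-1)/2}e^{it\Delta}f(y,w)=\sum_\pm c_\pm\,e^{it\Delta}g(\pm|y|,w)+O(N^{-1}\|\widehat g\|_1).
\]
For $t\in\mathcal T$, one integration by parts in $\xi_1$ and \eqref{eq:gder}
show that the term with the minus sign is $O(N^{-1/2}\|\widehat g\|_1)$. Hence
\begin{equation}\label{eq:ex2}
\max_{t\in\mathcal T}|e^{it\Delta}f(y,w)|\gtrsim N^{s_m-s}\,\|f\|_{H^{s,\sigma}_k}
\qquad\text{if }(|y|,w)\in E.
\end{equation}

\subsection{Summation of the scales}
Assume that $s+\sigma<s_n$ or $s<s_m$. By \eqref{eq:ex1} or \eqref{eq:ex2} there
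are Schwartz functions $f_j$, finite sets $\mathcal T_j\subset(0,1/j)$ and
subsets $E_j$ of a fixed ball $B$, with
\[
\|f_j\|_{H^{s,\sigma}_k}\le2^{-j},\qquad|E_j|\ge c>0,\qquad
\max_{t\in\mathcal T_j}|e^{it\Delta}f_j|\ge j\quad\text{on }E_j .
\]
Let $f=\sum_j\pm f_j\in H^{s,\sigma}_k$, with independent random signs. For
almost every $x$, the series $\sum_j|e^{it\Delta}f_j(x)|$ converges at every time
of the countable set $\bigcup_j\mathcal T_j$. If such an $x$ lies in $E_j$,
changing the $j$-th sign changes $e^{it\Delta}f(x)$ by at least $2j$ for some
$t\in\mathcal T_j$. So $\max_{t\in\mathcal T_j}|e^{it\Delta}f(x)|\ge j$ with
probability at least $1/2$.

In the product of $B$ with the probability space, these events have measure at
least $c/2$, and so does their limit superior. By Fubini's theorem there is a
choice of signs for which $e^{it\Delta}f(x)$ is unbounded on
$\bigcup_j\mathcal T_j$ for a set of $x$ of positive measure. These times form a
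sequence tending to $0$, so convergence fails.

\section{Weighted estimates}\label{sec:weights}

For $R\ge1$ let
\[
\mathcal N^d_R=\{(\xi,\eta)\in\R^d\times\R\ :\ |\xi|\le C,\ |\eta+|\xi|^2|\le C/R\}.
\]
A function $F\in L^2(\R^{d+1})$ with spectrum in $\mathcal N^d_R$ is a
superposition of solutions. Indeed, with
$\widehat{g_\lambda}(\xi)=(2\pi)^{-1}\widehat F(\xi,\lambda-|\xi|^2)$,
\begin{equation}\label{eq:foliation}
F(x,t)=\int_{|\lambda|\le C/R}e^{i\lambda t}\,e^{it\Delta}g_\lambda(x)\,d\lambda,
\qquad\int\|g_\lambda\|_2\,d\lambda\lesssim R^{-1/2}\|F\|_2 .
\end{equation}

\subsection{The estimate of Du and Zhang}

\begin{thm}[Corollary 1.7 of \cite{DZ}, with $\alpha=d$]\label{thm:DZ}
Let $d\ge1$. Let $X\subset B^{d+1}(0,R)$ be a union of unit cubes with
$|X\cap B(z,r)|\le\gamma r^d$ for all $z$ and all $r\ge1$. If $\widehat f$ is
supported in $B^d(0,1)$, then
\[
\int_X|e^{it\Delta}f|^2\lesssim_\eps\gamma^{\frac2{d+1}}R^{\frac d{d+1}+\eps}\|f\|_2^2 .
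\]
\end{thm}

By a fixed dilation and a translation, the same holds for spectra in $B(0,C)$
and for $X$ in any ball of radius $O(R)$.

\begin{lem}\label{lem:DZ}
Let $F\in L^2(\R^{d+1})$ have spectrum in $\mathcal N^d_R$. Let $\mu\ge0$ be
constant on unit cubes, with $\int_{B(z,r)}\mu\le\gamma r^d$ for all $z$ and all
$r\ge1$. Then
\[
\int_{\R^{d+1}}|F|^2\mu^{\frac2{d+1}}\lesssim\gamma^{\frac2{d+1}}R^{-\frac1{d+1}+\eps}\|F\|_2^2 .
\]
\end{lem}

\begin{proof}
We may take $\gamma=1$, so that $\mu\lesssim1$. The region $\mu\le1/R$
contributes at most $R^{-2/(d+1)}\|F\|_2^2$. The rest is covered by
$O(\log 2R)$ sets $X_j=\{2^{-j}<\mu\le2^{1-j}\}$, and
$|X_j\cap B(z,r)|\le2^jr^d$. Tile $\R^{d+1}$ with cubes $Q$ of side $R$. Each
$\chi_QF$ has spectrum in $\mathcal N^d_R$, so \eqref{eq:foliation} and Theorem
\ref{thm:DZ} give
\[
\int_{X_j\cap Q}|F|^2\lesssim2^{\frac{2j}{d+1}}R^{-\frac1{d+1}+\eps}\|\chi_QF\|_2^2 .
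\]
Multiply by $2^{-2j/(d+1)}$ and sum in $Q$ and $j$.
\end{proof}

\subsection{Decoupling with a weight}
Fix $1\le m<n$ and a power of two $K\ge1$. Split
$x=(x',x'')\in\R^m\times\R^{n-m}$ and put
\[
p=\frac{2(m+2)}m,\qquad q=\frac{m+2}2,\qquad\text{so that}\quad\frac2p+\frac1q=1 .
\]

\begin{thm}[Bourgain and Demeter \cite{BD}]\label{thm:BD}
Divide a cube of side $1$ in $\R^m$ into cubes $\tau$ of side $1/M$. Suppose
that $G_\tau$ is a function on $\R^{m+1}$ with spectrum in
$\{\operatorname{dist}(\xi',\tau)\le C/M,\ |\eta+|\xi'|^2|\le C/M^2\}$. Then
\[
\Big\|\sum_\tau G_\tau\Big\|_p^2\lesssim_\eps M^\eps\sum_\tau\|G_\tau\|_p^2 .
\]
\end{thm}

To a dyadic cube $\tau\subset\R^m$ with center $c_\tau$ and side $1/L$, where
$1\le L\le K$, we attach the norm
\[
|z|_\tau=\max\Big\{\frac{|x'-2tc_\tau|_\infty}{L},\ \frac{|x''|_\infty}{K},\ \frac{|t|}{L^2}\Big\}
\]
on $\R^{n+1}$. The letter $\theta$ is reserved for the dyadic cubes of side
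$1/K$ in a fixed bounded region. Note that
\begin{equation}\label{eq:nested}
|z|_\theta\le2|z|_\tau\qquad\text{if }\theta\subset\tau .
\end{equation}
Tile $\R^{n+1}$ with translates $S$ of $\{|z|_\theta\le1\}$. We call them the
\emph{$\theta$-cells} and denote their centers by $z_S$. They have volume
$|S|\simeq K^{n+2}$, and the set
\[
\mathcal P_\theta=\{|\xi'-c_\theta|\le C/K,\ |\xi''|\le C/K,\ |\eta+|\xi|^2|\le C/K^2\}
\]
is contained in a translate of a fixed dilate of their dual box.

For a bounded measurable set $X\subset\R^{n+1}$, we measure the density of $X$
in the $\theta$-cells by
\[
\mu_\theta(z)=K^{-(n+2)}\int_X(1+|z-z_1|_\theta)^{-A}\,dz_1,\qquad A=n+2 .
\]
This function varies slowly:
\begin{equation}\label{eq:slow}
\mu_\theta(z)\le(1+|z-z_1|_\theta)^A\,\mu_\theta(z_1)\qquad\text{for all }z,z_1 .
\end{equation}

The next statement is a version of the refined decoupling inequality of Guth,
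Iosevich, Ou and Wang \cite{GIOW}, also observed by Du and Zhang. Weighted forms
of it appear in \cite{CIW,CLPY}. We include a proof because of the additional
variable $x''$.

\begin{prop}\label{prop:dec}
If $F_\theta\in L^2(\R^{n+1})$ has spectrum in $\mathcal P_\theta$ for each
$\theta$, then
\[
\int_X\Big|\sum_\theta F_\theta\Big|^2\lesssim K^\eps\sum_\theta\int|F_\theta|^2\,\mu_\theta^{1/q}.
\]
\end{prop}

\begin{proof}
We may assume that all the $\theta$ lie in one dyadic cube $\tau_0$ of side $1$.
Fix a large integer $J$, let $M=2K^{1/J}$, and choose powers of two
$1=L_0\le\dots\le L_J=K$ with $L_{j+1}\le ML_j$. The cubes of generation $j$ are
the dyadic cubes $\tau\subset\tau_0$ of side $1/L_j$. Put
$F_\tau=\sum_{\theta\subset\tau}F_\theta$.

Starting from $w_{\tau_0}=\ind_X$, we construct weights $w_\tau\ge0$ one
generation at a time. If $\tau'$ runs over the children of $\tau$, they will
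satisfy
\begin{equation}\label{eq:a}
\int|F_\tau|^2w_\tau\lesssim M^\eps\sum_{\tau'}\int|F_{\tau'}|^2w_{\tau'},
\end{equation}
and, for every $\theta\subset\tau'$ and every $z_0$,
\begin{equation}\label{eq:b}
\int w_{\tau'}^q\,\Psi\lesssim\int w_\tau^q\,\Psi,
\qquad\text{where}\quad\Psi(z)=\big(1+M^{-2}|z-z_0|_\theta\big)^{-A}.
\end{equation}

Let $\tau$ have generation $j$, and tile $\R^{n+1}$ with translates $B$ of
$\{|z|_\tau\le M^2\}$. On the spectrum of $\chi_B$ we have
$|\xi'|\lesssim M^{-2}L_j^{-1}$ and
$|\eta+2c_\tau\cdot\xi'|\lesssim(ML_j)^{-2}$. Hence, on the spectrum of
$\chi_BF_{\tau'}$,
\[
\operatorname{dist}(\xi',\tau')\lesssim L_{j+1}^{-1},\qquad|\eta+|\xi'|^2|\lesssim L_{j+1}^{-2}.
\]
After a parabolic rescaling, Theorem \ref{thm:BD} applies for each fixed $x''$.
Integrating in $x''$ by Minkowski's inequality, we get
$\|\chi_BF_\tau\|_p^2\lesssim M^\eps\sum_{\tau'}\|\chi_BF_{\tau'}\|_p^2$ in
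$L^p(\R^{n+1})$. By H\"older's inequality,
\[
\int|F_\tau|^2w_\tau\lesssim\sum_B\|w_\tau\|_{L^q(B)}\|\chi_BF_\tau\|_p^2
\lesssim M^\eps\sum_{\tau'}\sum_B\|w_\tau\|_{L^q(B)}\|\chi_BF_{\tau'}\|_p^2 .
\]
Choose $h_{B,\tau'}\ge0$ with $\|h_{B,\tau'}\|_q=1$ and
$\|\chi_BF_{\tau'}\|_p^2=\int|\chi_BF_{\tau'}|^2h_{B,\tau'}$. Then \eqref{eq:a}
holds with
\[
w_{\tau'}=\sum_B\|w_\tau\|_{L^q(B)}\,\chi_B^2\,h_{B,\tau'} .
\]
Since $\sum_B\chi_B^2\le1$, convexity gives
$w_{\tau'}^q\le\sum_B\|w_\tau\|_{L^q(B)}^q\chi_B^2h_{B,\tau'}^q$. Moreover
$\sup(\chi_B^2\Psi)\lesssim\inf_B\Psi$, by \eqref{eq:nested} and the decay of
$\chi$. These two facts prove \eqref{eq:b}.

After $J$ steps, \eqref{eq:a} becomes
\begin{equation}\label{eq:end}
\int_X\Big|\sum_\theta F_\theta\Big|^2\lesssim_JK^\eps\sum_\theta\int|F_\theta|^2w_\theta .
\end{equation}
For a $\theta$-cell $S$, iterating \eqref{eq:b} with $z_0=z_S$ gives
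$\int_Sw_\theta^q\lesssim_J\int_X\Psi\lesssim M^{2A}|S|\,\mu_\theta(z_S)$.
Therefore
\begin{equation}\label{eq:cell}
\int_Sw_\theta\lesssim_JM^{2A}\,|S|\,\mu_\theta(z_S)^{1/q}.
\end{equation}
Finally, $F_\theta$ is reproduced by convolution with a Schwartz kernel adapted
to the $\theta$-cells. By Cauchy--Schwarz,
$|F_\theta|^2\lesssim|F_\theta|^2*\Phi$ with
$\Phi(z)=K^{-(n+2)}(1+|z|_\theta)^{-3A}$. From \eqref{eq:cell} and
\eqref{eq:slow} we get $w_\theta*\Phi\lesssim_JM^{2A}\mu_\theta^{1/q}$, so
\[
\int|F_\theta|^2w_\theta\lesssim_JK^{2A/J}\int|F_\theta|^2\mu_\theta^{1/q}.
\]
Insert this in \eqref{eq:end} and take $J\ge2A/\eps$.
\end{proof}

\section{Data with thin spectrum}\label{sec:thin}

A \emph{graph} is a finite union $X$ of unit cubes of $\R^{n+1}$ such that each
line $\{x\}\times\R$ meets at most one of them. We first estimate integrals over
graphs, and then deduce Theorem \ref{thm:thin}.

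\subsection{Slices}
If the evolution in $x''$ is slow, that variable is only a parameter.

\begin{lem}\label{lem:slice}
Let $X$ be a graph and $T\ge1$. If $G\in L^2(\R^{n+1})$ has spectrum in
$\{(\xi',\eta)\in\mathcal N^m_T\}$, then
\[
\int_X|G|^2\lesssim T^{-\frac1{m+1}+\eps}\|G\|_2^2 .
\]
\end{lem}

\begin{proof}
For fixed $x''$, the slice of $X$ is a graph in $\R^{m+1}$, so it meets a ball
of radius $r\ge1$ in measure $O(r^m)$. Apply Lemma \ref{lem:DZ} with $d=m$ to
the indicator of the slice, and integrate in $x''$.
\end{proof}

In the next two subsections $X$ is a graph, $K$ is a power of two with
$1\le K\le R^{1/2}$, and $F\in L^2(\R^{n+1})$ has spectrum in
\begin{equation}\label{eq:spec}
\{1/2\le|\xi|\le3,\quad|\xi''|\le C/K,\quad|\eta+|\xi|^2|\le C/R\}.
\end{equation}

\subsection{When $m\le n-2$}
Lemma \ref{lem:slice} with $T=K^2$ gives every wave packet the weight
$K^{-2/(m+1)}$, while Proposition \ref{prop:dec} gives it the weight
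$\mu_\theta^{1/q}$. The two agree when the density equals
\[
\mu_0=K^{-\frac{m+2}{m+1}},
\]
so this is where we split the solution.

\begin{prop}\label{prop:high}
If $m\le n-2$, then
\[
\int_X|F|^2\lesssim K^{-\kappa}R^{-\frac1{n+1}+\eps}\|F\|_2^2,
\qquad\kappa=\frac{2(n-m-1)}{(m+1)(n+1)} .
\]
\end{prop}

\begin{proof}
Write $F=\sum_\theta F_\theta$, where
$\widehat{F_\theta}=\ind_\theta(\xi')\widehat F$. Since $R\ge K^2$, the spectrum
of $F_\theta$ lies in $\mathcal P_\theta$. Let $H_\theta$ be the sum of the
$\chi_S$ over the $\theta$-cells with $\mu_\theta(z_S)\ge\mu_0$. Then
$0\le H_\theta\le1$, and \eqref{eq:slow} gives
\[
\mu_0H_\theta(z)\le\sum_S\chi_S(z)\mu_\theta(z_S)\lesssim\mu_\theta(z),\qquad
\mu_\theta(z)(1-H_\theta(z))\le\mu_0\sum_S\chi_S(z)(1+|z-z_S|_\theta)^A\lesssim\mu_0 .
\]
As $1/q\le2$, it follows that
\begin{equation}\label{eq:min}
\mu_0^{1/q}H_\theta^2+\mu_\theta^{1/q}(1-H_\theta)^2\lesssim\min\{\mu_0,\mu_\theta\}^{1/q}
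\le K^{-\kappa}\mu_\theta^{\frac2{n+1}} .
\end{equation}
In the last step we used $1/q\ge2/(n+1)$ and $\mu_0^{1/q-2/(n+1)}=K^{-\kappa}$.

Both $H_\theta F_\theta$ and $(1-H_\theta)F_\theta$ have spectrum in
$\mathcal P_\theta$, with a larger $C$, and these sets have bounded overlap.
Lemma \ref{lem:slice} with $T=K^2$ and Plancherel's theorem give
\[
\int_X\Big|\sum_\theta H_\theta F_\theta\Big|^2\lesssim
K^\eps\sum_\theta\int|F_\theta|^2\,\mu_0^{1/q}H_\theta^2 ,
\]
and Proposition \ref{prop:dec} gives
\[
\int_X\Big|\sum_\theta(1-H_\theta)F_\theta\Big|^2\lesssim
K^\eps\sum_\theta\int|F_\theta|^2\,\mu_\theta^{1/q}(1-H_\theta)^2 .
\]
By \eqref{eq:min} and orthogonality, it only remains to prove that
\begin{equation}\label{eq:onecap}
\int|F_\theta|^2\mu_\theta^{\frac2{n+1}}\lesssim R^{-\frac1{n+1}+\eps}\|F_\theta\|_2^2 .
\end{equation}

Change variables to
\[
\tilde z=\Big(\frac{x'-2tc_\theta}K,\ \frac{x''}K,\ \frac t{K^2}\Big),
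\qquad\text{so that}\quad|\tilde z|_\infty=|z|_\theta .
\]
Then $F_\theta(z)=e^{i(x'\cdot c_\theta-t|c_\theta|^2)}\tilde F(\tilde z)$, where
$\tilde F$ has spectrum in $\mathcal N^n_{R/K^2}$. By \eqref{eq:slow}, the weight
$\tilde\mu(\tilde z)=\mu_\theta(z)$ is comparable to its infimum on each unit
cube.

The projection of a box $\{|z-z_0|_\theta\le r\}$ onto the $x$ variables lies in
a tube of radius $O(Kr)$ and length $O(K^2r)$. Since $X$ is a graph, it meets
the box in measure $O(K^{n+1}r^n)$. Now $\mu_\theta$ is the convolution of
$\ind_X$ with a kernel of integral $O(1)$, so
\[
\int_{B(\tilde z_0,r)}\tilde\mu\,d\tilde z\lesssim K^{-(n+2)}K^{n+1}r^n=K^{-1}r^n .
\]
Lemma \ref{lem:DZ} with $d=n$ and $\gamma\simeq1/K$ then yields the constant
\[
K^{-\frac2{n+1}}(R/K^2)^{-\frac1{n+1}+\eps}\le R^{-\frac1{n+1}+\eps},
\]
which is \eqref{eq:onecap}.
\end{proof}

\subsection{When $(m,n)=(1,2)$}
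Here the formula for $\kappa$ gives no gain. We use instead that the waves stay
in thin strips, together with the following $L^3$ estimate.

\begin{thm}[Du, Guth and Li \cite{DGL}]\label{thm:DGL}
If $\widehat f$ is supported in $\{\xi\in\R^2:|\xi|\simeq1\}$, then
\[
\Big\|\sup_{0<t\le R}|e^{it\Delta}f|\Big\|_{L^3(B(0,R))}\lesssim_\eps R^\eps\|f\|_2 .
\]
\end{thm}

\begin{prop}\label{prop:plane}
If $(m,n)=(1,2)$, the estimate of Proposition \ref{prop:high} holds with
$\kappa=1/3$.
\end{prop}

\begin{proof}
We may assume that $R$ is large. Tile $\R^3$ with boxes $Q=Q_0\times I$, where
$Q_0$ has sides $R\times R/K$ and $|I|=R$. Multiplication by $\chi_Q$ moves
$\xi_1$ and $\eta$ by $O(1/R)$, and moves $\xi_2$ by $O(K/R)$. As $K/R\le1/K$,
it changes $\eta+|\xi|^2$ by $O(1/R)$ on the set \eqref{eq:spec}. So
\eqref{eq:foliation} and Theorem \ref{thm:DGL} apply to $\chi_QF$. Using that
$X$ is a graph, and then H\"older's inequality,
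\[
\int_{X\cap Q}|F|^2\lesssim\int_{Q_0}\sup_{t\in I}|\chi_QF|^2\,dx
\lesssim\Big(\frac{R^2}K\Big)^{1/3}R^{-1+\eps}\|\chi_QF\|_2^2 .
\]
Now sum over $Q$.
\end{proof}

Since $2(s_n-s_m)=\frac{n-m}{(m+1)(n+1)}$, in both cases we have
\begin{equation}\label{eq:kappa}
\kappa\ge2(s_n-s_m).
\end{equation}

\subsection{The maximal estimate}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
We may assume that $\Lambda\le2N$. Let $g(x)=f(x/N)$. Let $\psi$ be a Schwartz
function with $|\psi|\ge1$ on $B(0,3)$ and spectrum in $B(0,1/4)$, and put
\[
F(x,t)=\psi(x/N)\,e^{it\Delta}g(x).
\]
The local smoothing estimate \cite{Sj,Ve} gives $\|F\|_2^2\lesssim N\|g\|_2^2$.
(Split $\widehat g$ into pieces on which some $|\xi_j|\gtrsim1$, and apply
Plancherel's theorem in all the variables except $x_j$.) On the spectrum of $F$,
\[
1/2\le|\xi|\le3,\qquad|\xi''|\lesssim\Lambda/N,\qquad|\eta+|\xi|^2|\lesssim1/N .
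\]

For each unit cube $Q\subset\R^n$ that meets $B(0,3N)$, choose a unit interval
$I_Q$ with $\sup_{Q\times\R}|F|\le2\sup_{Q\times I_Q}|F|$. The union $X$ of the
cubes $Q\times I_Q$ is a graph. Since $F$ has bounded spectrum,
$|F|^2\lesssim|F|^2*(1+|\cdot|)^{-n-2}$, and therefore
\[
\|\mathcal Mg\|_{L^2(B(0,3N))}^2\lesssim\sum_Q\sup_{Q\times I_Q}|F|^2
\lesssim\sum_{j\in\Z^{n+1}}(1+|j|)^{-n-2}\int_{X+j}|F|^2 .
\]
Each $X+j$ is again a graph.

Lemma \ref{lem:slice} applies with $T=\min\{N,(2N/\Lambda)^2\}$. It bounds the
right-hand side by a constant times
\[
N^{1+\eps}T^{-\frac1{m+1}}\|g\|_2^2\lesssim N^{2s_m+\eps}(1+\Lambda^2/N)\|g\|_2^2 .
\]
This gives the second term of the minimum, and also the first if
$\Lambda\le N^{1/2}$. If $\Lambda>N^{1/2}$, apply Proposition \ref{prop:high} or
\ref{prop:plane} with $R=N$ and a power of two $K\simeq N/\Lambda$ in
$[1,N^{1/2}]$. By \eqref{eq:kappa}, the bound is now
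\[
N^{2s_n+\eps}(\Lambda/N)^{2(s_n-s_m)}\|g\|_2^2=N^{2s_m+\eps}\Lambda^{2(s_n-s_m)}\|g\|_2^2 .
\]
Undoing the dilation completes the proof.
\end{proof}

\section{Angular regularity}\label{sec:angular}

Let $3\le k\le n$ or $k=n=2$, and let $m=n-k+1$, so that Theorem \ref{thm:thin}
is available. Write $x=(y,w)\in\R^k\times\R^{n-k}$ and
$\xi=(\rho\vartheta,\zeta)$ with $\vartheta\in\Sph^{k-1}$, and put
\[
\mathcal A=\{1\le|y|\le2,\ |w|\le1\}\subset B(0,3).
\]
Our goal is the inequality
\begin{equation}\label{eq:goal}
\|\mathcal Mf\|_{L^2(\mathcal A)}\lesssim\|f\|_{H^{s,\sigma}_k}
\end{equation}
for $f$ with compact spectrum. Such functions are dense and have smooth
solutions. So \eqref{eq:goal} implies that every solution with datum in
$H^{s,\sigma}_k$ is, for almost every $x\in\mathcal A$, a limit of smooth
solutions uniformly in $t$. Dilations and translations in $w$ preserve the
space, and countably many images of $\mathcal A$ cover $\{y\ne0\}$. Hence
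\eqref{eq:goal} implies that convergence holds.

We say that $f$ has \emph{degree} at most $\Lambda$ if its expansion in
spherical harmonics in $y/|y|$ contains only degrees $\ell\le\Lambda$. The
projection onto a given degree commutes with the Fourier transform and with
multipliers that depend only on $(\rho,\zeta)$.

\subsection{Reduction to thin spectra}
A wave with small angular momentum moves almost radially in $y$. In a narrow
sector, the solution should therefore behave as if its spectrum were thin.

\begin{prop}\label{prop:sector}
Let $1\le\Lambda\le N$. If $f$ has spectrum in $\{N\le|\xi|\le2N\}$ and degree
at most $\Lambda$, then
\[
\|\mathcal Mf\|_{L^2(\mathcal A)}\lesssim N^{s_m+\eps}\Lambda^{s_n-s_m}\|f\|_2 .
\]
\end{prop}

\begin{proof}
Let $\delta>0$ be small, $\Lambda_1=\max\{\Lambda,N^{1/2}\}$ and
$W=N^\delta\Lambda_1$. Suppose that $h$ has spectrum in the same annulus, and
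that on this spectrum $\rho\vartheta$ is within $O(W)$ of a line through the
origin of $\R^k$. After a rotation, Theorem \ref{thm:thin} gives
\begin{equation}\label{eq:piece}
\|\mathcal Mh\|_{L^2(\mathcal A)}\lesssim N^{s_m+2\delta}\Lambda^{s_n-s_m}\|h\|_2 .
\end{equation}
Here we use the first term of the minimum if $\Lambda\ge N^{1/2}$, and the
second otherwise.

This takes care of the part of $f$ with $\rho\le100W$. The rest is a sum of
$O(\log N)$ pieces, so we may assume that $P\le\rho\le2P$ on the spectrum of
$f$, with $100W\le P\le2N$. Put $\beta=W/P$, and note that
$\beta^{-1}\le2N/\Lambda_1\le2\Lambda_1$.

Let $v$ run over a maximal $\beta$-separated subset of $\Sph^{k-1}$. Take a
partition of unity $\varphi_v\ge0$ supported in $|\vartheta-v|\le2\beta$, with
derivatives of order $j$ bounded by $C_j\beta^{-j}$, and let
$\widehat{f_v}=\varphi_v(\vartheta)\widehat f$. Each $f_v$ satisfies
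\eqref{eq:piece}. We claim that, for every $J$,
\begin{equation}\label{eq:tail}
\mathcal Mf_v(y,w)\lesssim_JN^{n/2-J\delta}\|f\|_2
\qquad\text{if }|y|\le2\text{ and }\operatorname{dist}(y,\R v)\ge20\beta .
\end{equation}

Write $y=(y\cdot v)v+ab$, where $b\perp v$ is a unit vector and $a\ge20\beta$.
Consider the rotation field
$\Omega=(\vartheta\cdot v)\,b\cdot\nabla_\vartheta-(\vartheta\cdot b)\,v\cdot\nabla_\vartheta$,
which is divergence free on the sphere. On the support of $\varphi_v$,
\[
\Omega(y\cdot\vartheta)=a\,(\vartheta\cdot v)-(\vartheta\cdot b)(y\cdot v)\ge a/2-4\beta\ge\beta .
\]
Hence $|\Omega^j(1/\Omega(y\cdot\vartheta))|\lesssim_j\beta^{-1-j}$ there. Also,
$\Omega$ has norm at most $\Lambda$ on the subspace of $L^2(\Sph^{k-1})$ spanned
by harmonics of degree at most $\Lambda$. So every derivative costs
$O(\Lambda_1)$, and $J$ integrations by parts along $\Omega$ give
\[
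\Big|\int_{\Sph^{k-1}}e^{i\rho y\cdot\vartheta}\varphi_v(\vartheta)\widehat f(\rho\vartheta,\zeta)\,d\vartheta\Big|
\lesssim_J\Big(\frac{\Lambda_1}{P\beta}\Big)^J\|\widehat f(\rho\,\cdot,\zeta)\|_{L^2(\Sph^{k-1})} .
\]
Since $\Lambda_1/(P\beta)=N^{-\delta}$, Cauchy--Schwarz in $(\rho,\zeta)$ proves
\eqref{eq:tail}.

There are $O(N^n)$ directions $v$, and a point with $1\le|y|\le2$ is within
$20\beta$ of $O(1)$ of the lines $\R v$. Taking $J$ large in \eqref{eq:tail}, we
conclude that
\[
(\mathcal Mf)^2\lesssim\sum_v(\mathcal Mf_v)^2+\|f\|_2^2\qquad\text{on }\mathcal A .
\]
The proposition follows from \eqref{eq:piece} and
$\sum_v\|f_v\|_2^2\le\|f\|_2^2$.
\end{proof}

\subsection{Low degrees when $k=n$}
At $s=1/4$ we cannot afford the factor $N^\eps$ when $\Lambda$ is small. In that
range we treat all frequencies at once, with the one-dimensional estimate of
Kenig, Ponce and Vega \cite{KPV}:
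\begin{equation}\label{eq:KPV}
\Big\|\sup_{t\in\R}\Big|\int_\R e^{i(r\rho-t\rho^2)}h(\rho)\,d\rho\Big|\,\Big\|_{L^4(\R,dr)}
\lesssim\big\||\rho|^{1/4}h\big\|_2 .
\end{equation}

\begin{prop}\label{prop:low}
Let $k=n$ and let $N_0$ be a large constant. Suppose that $f$ has compact
spectrum in $\{|\xi|\ge N_0\}$, and that $\widehat f(\rho\,\cdot)$ has degree at
most $\rho^{1/3}$ for every $\rho$. Then
\[
\|\mathcal Mf\|_{L^2(\mathcal A)}\lesssim\|f\|_{H^{1/4}} .
\]
\end{prop}

\begin{proof}
If $Y$ is a spherical harmonic of degree $\ell$ and $\nu=\ell+(n-2)/2$, then
\cite[Chapter IV]{SW}
\[
\int_{\Sph^{n-1}}e^{i\lambda\omega\cdot\vartheta}Y(\vartheta)\,d\vartheta
=(2\pi)^{n/2}\,i^\ell\,\lambda^{-(n-2)/2}J_\nu(\lambda)\,Y(\omega).
\]
By Bessel's equation and the behavior of $J_\nu$ at infinity, the function
$V(\lambda)=(\pi\lambda/2)^{1/2}J_\nu(\lambda)$ satisfies
\[
V(\lambda)=\cos\Big(\lambda-\frac{\pi\ell}2-\frac{\pi(n-1)}4\Big)
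+\Big(\nu^2-\frac14\Big)\int_\lambda^\infty\sin(a-\lambda)\,V(a)\,\frac{da}{a^2}.
\]
Gr\"onwall's inequality shows that the last term is $O((1+\nu^2)/\lambda)$,
uniformly for $\lambda\ge1+\nu^2$. Recall that $Y(-\omega)=(-1)^\ell Y(\omega)$.
With $G(\rho,\omega)=\rho^{(n-1)/2}\widehat f(\rho\omega)$ and $1\le r\le2$, we
obtain
\[
r^{\frac{n-1}2}e^{it\Delta}f(r\omega)
=\sum_\pm c_\pm\int_{N_0}^\infty e^{i(\pm r\rho-t\rho^2)}G(\rho,\pm\omega)\,d\rho
+\int_{N_0}^\infty e^{-it\rho^2}\mathcal E(r,\rho,\omega)\,d\rho .
\]
Here $c_\pm$ depend only on $n$ and, by orthogonality of the different degrees,
\[
\|\mathcal E(r,\rho,\cdot)\|_{L^2(\Sph^{n-1})}\lesssim\rho^{-1/3}\|G(\rho,\cdot)\|_{L^2(\Sph^{n-1})}.
\]
For the main terms, apply H\"older's inequality on $[1,2]$ and \eqref{eq:KPV}
for each fixed $\omega$, then square and integrate in $\omega$. The maximal
function of the error has $L^2(\mathcal A)$ norm at most a constant times
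\[
\int_{N_0}^\infty\rho^{-1/3}\|G(\rho,\cdot)\|_{L^2(\Sph^{n-1})}\,d\rho
\lesssim\Big(\int_1^\infty\rho^{-7/6}\,d\rho\Big)^{1/2}\|f\|_{H^{1/4}} . \qedhere
\]
\end{proof}

\subsection{Summation over frequencies and degrees}
Assume that $s+\sigma>s_n$, and let $f$ have compact spectrum and
$\|f\|_{H^{s,\sigma}_k}=1$. Take $N_0$ to be a power of two. The part of $f$
with $|\xi|<N_0$ has a bounded maximal function, by Cauchy--Schwarz.

For dyadic $N\ge N_0$, let $f_N$ be the part with $N\le|\xi|<2N$. Split it
further into $f_{N,1}$, with degrees $\ell\le1$; the pieces $f_{N,\Lambda}$,
with degrees $\Lambda/2<\ell\le\Lambda$ for dyadic $2\le\Lambda\le N$; and
$f_{N,\infty}$, with degrees $\ell>N$. Since
$\|f_{N,\Lambda}\|_2\lesssim N^{-s}\Lambda^{-\sigma}$, Proposition
\ref{prop:sector} gives
\begin{equation}\label{eq:sum}
\|\mathcal Mf_{N,\Lambda}\|_{L^2(\mathcal A)}\lesssim N^{s_m-s+\eps}\Lambda^{s_n-s_m-\sigma}.
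\end{equation}
Theorem \ref{thm:thin} with $\Lambda=2N$ gives
$\|\mathcal Mf_{N,\infty}\|_{L^2(\mathcal A)}\lesssim N^{s_n-s-\sigma+\eps}$,
which is summable for small $\eps$. To sum \eqref{eq:sum} we distinguish two
cases.
\begin{itemize}
\item If $s>s_m$, the right-hand side of \eqref{eq:sum} is largest at
$\Lambda=1$ or at $\Lambda=N$. In both cases it is a negative power of $N$ for
small $\eps$, and there are $O(\log N)$ values of $\Lambda$.

\item If $k=n$ and $s=1/4$, the sum of all the pieces with $\Lambda\le N^{1/3}$
satisfies the hypotheses of Proposition \ref{prop:low} and has $H^{1/4}$ norm at
most $1$. For the remaining pieces, \eqref{eq:sum} is at most
$N^{\eps-(s+\sigma-s_n)/3}$, which is again summable.
\end{itemize}
This proves \eqref{eq:goal} in both cases. Together with Section
\ref{sec:counter}, it establishes Theorems \ref{thm:main} and \ref{thm:partial}.

\begin{thebibliography}{99}

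\bibitem{B13} {\sc Bourgain, J.} On the Schr\"odinger maximal function in higher
dimension. {\em Tr. Mat. Inst. Steklova 280} (2013), 53--66.

\bibitem{B16} {\sc Bourgain, J.} A note on the Schr\"odinger maximal function.
{\em J. Anal. Math. 130} (2016), 393--396.

\bibitem{BD} {\sc Bourgain, J., and Demeter, C.} The proof of the $l^2$
decoupling conjecture. {\em Ann. of Math. (2) 182} (2015), 351--389.

\bibitem{CIW} {\sc Carbery, A., Iliopoulou, M., and Wang, H.} Some sharp
inequalities of Mizohata--Takeuchi-type. {\em Rev. Mat. Iberoam. 40} (2024),
1387--1418.

\bibitem{CLPY} {\sc Carbery, A., Li, Z.~K., Pang, Y., and Yung, P.-L.} A
weighted formulation of refined decoupling and inequalities of
Mizohata--Takeuchi-type for the moment curve. Preprint, 2025.

\bibitem{Car} {\sc Carleson, L.} Some analytic problems related to statistical
mechanics. In {\em Euclidean harmonic analysis}, Lecture Notes in Math. 779,
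Springer, 1980, pp.~5--45.

\bibitem{CLS} {\sc Cho, Y., Lee, S., and Shim, Y.} A maximal inequality
associated to Schr\"odinger type equation. {\em Hokkaido Math. J. 35} (2006),
767--778.

\bibitem{DK} {\sc Dahlberg, B.~E.~J., and Kenig, C.~E.} A note on the almost
everywhere behavior of solutions to the Schr\"odinger equation. In {\em Harmonic
analysis}, Lecture Notes in Math. 908, Springer, 1982, pp.~205--209.

\bibitem{DGL} {\sc Du, X., Guth, L., and Li, X.} A sharp Schr\"odinger maximal
estimate in $\R^2$. {\em Ann. of Math. (2) 186} (2017), 607--640.

\bibitem{DZ} {\sc Du, X., and Zhang, R.} Sharp $L^2$ estimates of the
Schr\"odinger maximal function in higher dimensions. {\em Ann. of Math. (2) 189}
(2019), 837--861.

\bibitem{GS} {\sc Gigante, G., and Soria, F.} On the boundedness in $H^{1/4}$ of
the maximal square function associated with the Schr\"odinger equation.
{\em J. Lond. Math. Soc. (2) 77} (2008), 51--68.

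\bibitem{GIOW} {\sc Guth, L., Iosevich, A., Ou, Y., and Wang, H.} On Falconer's
distance set problem in the plane. {\em Invent. Math. 219} (2020), 779--830.

\bibitem{KPV} {\sc Kenig, C.~E., Ponce, G., and Vega, L.} Oscillatory integrals
and regularity of dispersive equations. {\em Indiana Univ. Math. J. 40} (1991),
33--69.

\bibitem{LR} {\sc Luc\`a, R., and Rogers, K.~M.} A note on pointwise convergence
for the Schr\"odinger equation. {\em Math. Proc. Cambridge Philos. Soc. 166}
(2019), 209--218.

\bibitem{OA} {\sc OpenAI.} {\em Endpoint convergence for the planar
Schr\"odinger equation}, and {\em Endpoint pointwise convergence for the
Schr\"odinger equation in higher dimensions}. Preprints, September 2026,
github.com/openai/math.

\bibitem{Pr} {\sc Prestini, E.} Radial functions and regularity of solutions to
the Schr\"odinger equation. {\em Monatsh. Math. 109} (1990), 135--143.

\bibitem{Sj} {\sc Sj\"olin, P.} Regularity of solutions to the Schr\"odinger
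equation. {\em Duke Math. J. 55} (1987), 699--715.

\bibitem{SW} {\sc Stein, E.~M., and Weiss, G.} {\em Introduction to Fourier
analysis on Euclidean spaces}. Princeton University Press, 1971.

\bibitem{Ve} {\sc Vega, L.} Schr\"odinger equations: pointwise convergence to
the initial data. {\em Proc. Amer. Math. Soc. 102} (1988), 874--878.

\end{thebibliography}

\end{document}
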